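\documentclass[10pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ql}{\mathbf Q_\ell}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pH}{\prescript{p}{}{\mathcal H}}
\newcommand{\Db}{D^b_{\mathrm{zc}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
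\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\an}{\mathrm{an}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}
\title[Decomposition under projective reduction]{Projective Reduction and the Decomposition Theorem for Rigid Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the decomposition theorem with \(\Ql\)-coefficients, \(\ell\ne p\), for a class of proper morphisms of \(p\)-adic rigid spaces that need not be projective and may have nonalgebraic fibers. These are the composites of locally projective morphisms that satisfy the nonarchimedean K\"ahler condition of projective reduction, or are dominated by a morphism that does. We show that the direct image of the intersection complex is a summand of the direct image of the constant sheaf under some projective morphism. Consequently, the \(\ell\)-adic cohomology of a smooth proper space of this kind is a Galois-equivariant summand of the cohomology of a smooth projective variety. For \(\ell=p\), the decomposition theorem fails in this generality, already for a smooth family of curves.
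\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In complex analytic geometry, the natural hypothesis for the decomposition theorem of \cite{BBD} is that the morphism be K\"ahler \cite{SaitoK,SaitoR,Villadsen}. In \(p\)-adic geometry, Bhatt and Hansen observed that the theorem fails for the elliptic fibration of a Hopf surface, and conjectured it for projective morphisms \cite[\S4.5]{BH}. Yang recently proved their conjecture \cite{Yang}. The \(p\)-adic counterpart of the K\"ahler condition, proposed by Li \cite{Li}, is the existence of a formal model with projective special fiber. It implies Hodge symmetry in degree one \cite{HL}, though not in general \cite{Petrov}, and its consequences for \(\ell\)-adic cohomology are the subject of \cite[Conjecture 1.4.7]{HZ} and \cite[\S1]{PZ}. We prove the decomposition theorem under this condition for all morphisms built from locally projective ones.

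Let \(K/\Q_p\) be finite, with absolute Galois group \(G_K\) and completed algebraic closure \(C\). Rigid spaces are adic spaces over \(K\), and all ambient spaces are quasi-compact and quasi-separated. We use the categories \(\Db(-,\Ql)\) and the perverse \(t\)-structure of \cite{BH}. A proper morphism \(f:X\to Y\) is \emph{projective} if it admits a relatively ample line bundle, and \emph{locally projective} if it is projective over the members of an open covering of \(Y\). A \emph{tower} is a finite composite of locally projective morphisms. The fibers of a tower need not be algebraic.

We say that \(f\) has \emph{projective reduction} if it has a formal model \(\fX\to\fY\) whose special fiber \(\fX_0\to\fY_0\) is proper and admits a relatively ample line bundle. This bundle is not required to lift to \(\fX\). We say that \(f\) is \emph{of Fujiki type} if there is a proper surjection \(X'\to X\) such that \(X'\to Y\) has projective reduction. If \(X\) has projective reduction over \(K\), then so does every morphism from \(X\) to a proper space (Lemma~\ref{lem:fujiki}).

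\begin{theorem}\label{thm:main}
Let \(f:X\to Y\) be a tower of Fujiki type, with \(X\) reduced of pure dimension \(n\), and let \(\ell\ne p\). There are a smooth rigid space \(T\) and a projective morphism \(h:T\to Y\) such that \(Rf_*\IC_X[-n]\) is a direct summand of \(Rh_*\Ql\). In particular,
\[
 Rf_*\IC_X\simeq\bigoplus_j\pH^j(Rf_*\IC_X)[-j],
\]
and every \(\pH^j(Rf_*\IC_X)\) is a finite sum of intersection complexes of local systems.
\end{theorem}

The Hopf fibration is locally projective, so the Fujiki hypothesis cannot be dropped. We do not prove the theorem for all morphisms with projective reduction, and we do not prove relative hard Lefschetz for the class of an ample bundle on the special fiber; see Section~\ref{sec:questions}. In the following case the tower hypothesis is automatic.

\begin{corollary}\label{cor:curves}
Theorem~\ref{thm:main} applies to every morphism with projective reduction such that \(R^2f_*\cO_X=0\). In particular, it applies to every morphism with projective reduction whose fibers have dimension at most one.
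\end{corollary}

The first assertion of Theorem~\ref{thm:main} has content even when \(Y\) is a point.

\begin{corollary}\label{cor:galois}
Let \(X\) be smooth, let \(X\to\Spa K\) be a tower of Fujiki type, and let \(\ell\ne p\). There is a smooth projective \(K\)-variety \(T\) such that, for every \(i\), the representation \(H^i(X_C,\Ql)\) of \(G_K\) is a direct summand of \(H^i(T_C,\Ql)\). Hence the weight-monodromy conjecture in degree \(i\) for projective varieties implies the same statement for \(X\). It holds for \(X\) unconditionally if \(i\le2\).
\end{corollary}

For towers, this reduces the conjecture of Hansen and Zavyalov cited above to Deligne's conjecture. We also show that the odd Betti numbers of \(X\) are even when \(X\) is locally projective over a projective variety (Corollary~\ref{cor:parity}).

Yang's theorem holds for all primes \(\ell\). This independence of \(\ell\) is special to projective morphisms.

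\smallskip
\noindent\textbf{Theorem~\ref{thm:p}.}
\emph{There is a smooth, locally projective family of curves \(f:X\to Y\) with projective reduction, over a smooth base, such that \(Rf_*\Q_p\) is not the sum of its shifted cohomology sheaves, even over \(C\).}
\smallskip

An ample bundle on \(\fX_0\) defines a class \(\lambda\in H^2(X,\Ql(1))\), and one would like to apply Deligne's splitting criterion to it. The difficulty is that we do not know hard Lefschetz for \(\lambda\) even on one smooth projective fiber, since \(\lambda\) is in general not a combination of divisor classes there. We use only degrees zero and one. In degree one, the Pfaffian of the Lefschetz form is the degree of an effective cycle, and its positivity can be read on the special fiber. For log special fibers, hard Lefschetz in degree one was obtained by another method in \cite{Achinger}.

Summing the ample classes of least \(\lambda\)-degree on a general fiber gives a monodromy-invariant polarization. These polarizations, applied to divisors over the boundary, split off the summands with smaller support by induction on \(\dim X\). The weight argument in this step follows de Cataldo and Migliorini \cite{dCM}. Hard Lefschetz in degrees zero and one then lifts the invariant polarization to a class on \(X\), and that class splits the remaining summand. The idea that degree one controls the Leray spectral sequence goes back to Blanchard \cite{Blanchard}.

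Splitting alone does not pass to composites, because the summands carry nonconstant coefficients. We therefore use a Hilbert scheme to construct a \emph{projective} family over the same base that contains the same local systems. This gives the stronger assertion of Theorem~\ref{thm:main}, which can be iterated. Yang's theorem is used throughout as the local input.

Section~\ref{sec:positivity} establishes the positivity statements and constructs invariant polarizations. Section~\ref{sec:decomposition} proves Theorem~\ref{thm:main}. Section~\ref{sec:galois} treats the cohomology of proper spaces, and Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:curves} and the counterexample for \(\ell=p\).

\section{Projective reduction and polarizations}\label{sec:positivity}

Until Section~\ref{sec:examples}, we assume \(\ell\ne p\). Local systems are obtained from \(\Z_\ell\)-local systems by inverting \(\ell\).

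\subsection{Complexes of projective origin}

Call a complex on \(Y\) \emph{split} if it is a finite sum of shifts of complexes \(\IC_S(\cV)\), where \(S\subset Y\) is irreducible and Zariski-closed and \(\cV\) is a local system on a smooth dense Zariski open of \(S\). There are no nonzero morphisms between such intersection complexes with different supports. For a fixed support, morphisms are the morphisms of local systems on a common dense open.

\begin{theorem}[Yang]\label{thm:yang}
\leavevmode
\begin{enumerate}
\item If \(h:T\to Y\) is projective and \(T\) is smooth, then \(Rh_*\Ql\) is split.
\item A direct summand of a split complex is split.
\item A perverse sheaf \(P\) is split if and only if \(\pH^0(i^!P)\to\pH^0(i^*P)\) is invertible for every closed immersion \(i\). In particular, a locally split perverse sheaf is split.
\item If \(X\) is reduced of pure dimension \(n\), there is a projective resolution \(b:\widetilde X\to X\), and \(\IC_X[-n]\) is a summand of \(Rb_*\Ql\).
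\end{enumerate}
\end{theorem}

These are, in order, Theorem 1.1, Lemma 3.7, Lemma 2.2 with Corollary 2.3, and \S3.4 of \cite{Yang}. Let \(\cP(Y)\) be the class of direct summands of the complexes \(Rh_*\Ql\) in (i), where \(T\) may have components of different dimensions. Its members are split. It is stable under finite sums, summands, and projective direct images.

We use generic smoothness for proper morphisms \cite[Theorem 2.29]{BH}, Poincar\'e and Verdier duality \cite{BH,LRZ}, and embedded resolution by projective morphisms \cite[Theorems 1.1.11 and 1.1.13]{Temkin}. Over an affinoid \(\Spa B\), projective rigid spaces are analytifications of projective \(B\)-schemes \cite[Example 3.2.6]{Conrad}, and smooth spaces correspond to regular schemes. Zariski-constructible complexes on \(\Spa B\) are equivalent to constructible complexes on \(\Spec B\). This equivalence respects projective direct images, the functors \(i^*\) and \(i^!\) for closed immersions, and perversity \cite[Proposition 3.16, Lemma 3.34, and Theorems 4.2 and 4.11]{BH}.

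The next lemma is the inductive step of Deligne's criterion \cite{Deligne68}.

\begin{lemma}\label{lem:peel}
Let \(M\) have perverse cohomology in degrees \([-a,a]\), with \(a>0\). Suppose that \(\varphi:M\to M(a)[2a]\) induces an isomorphism \(\pH^{-a}M\to\pH^aM(a)\). Then
\(M\simeq\pH^{-a}M[a]\oplus M'\oplus\pH^aM[-a]\), where \(M'\) has perverse cohomology in degrees \([-a+1,a-1]\).
\end{lemma}
\begin{proof}
The composite \(M\to M(a)[2a]\to\pH^aM(a)[a]\simeq\pH^{-a}M[a]\) is a retraction of the bottom truncation map. The composite \(\pH^aM[-a]\simeq\pH^{-a}M(-a)[-a]\to M(-a)[-2a]\to M\) is a section of the top truncation map. Since \(a>0\), it remains a section after projection to the complement of the first summand.
\end{proof}

\subsection{Morphisms of Fujiki type}

We use the theory of formal models in \cite{BL}. Let \(\fX'\to\fX\) be an admissible blow-up and \(\cL\) a relatively ample bundle on \(\fX_0\). Then \(\cL^N\otimes\cO_{\fX'}(1)\) is relatively ample on \(\fX'_0\) for \(N\gg0\), and \(\cO_{\fX'}(1)\) is trivial on the generic fiber.

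\begin{lemma}\label{lem:fujiki}
Let \(X\xrightarrow{u}X_1\xrightarrow{v}Y\) be proper morphisms.
\begin{enumerate}
\item If \(u\) is projective and \(v\) has projective reduction, then \(vu\) has projective reduction.
\item If \(vu\) has projective reduction, then \(u\) has projective reduction.
\item Both assertions hold for morphisms of Fujiki type. Moreover, if \(u\) is surjective and \(vu\) is of Fujiki type, then so is \(v\).
\item If \(X\to Y\) is of Fujiki type and \(X\) is smooth and connected, then \(X'\) in the definition can be chosen smooth and connected.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), embed \(X\) in \(\mathbf P(\mathcal E)\) for a coherent sheaf \(\mathcal E\) on \(X_1\). Extend \(\mathcal E\) to the given model of \(X_1\), and take the closure of \(X\) in the projectivization of the extension. For (ii), choose a model \(\fX_1\) of \(X_1\) over \(\fY\), necessarily separated over \(\fY\), and an admissible blow-up of \(\fX\) mapping to \(\fX_1\). Its special fiber carries a bundle that is ample over \(\fY_0\), hence over the special fiber of \(\fX_1\). Assertion (iii) follows by pulling back or composing the dominating morphism. For (iv), resolve a component of \(X'\) that dominates \(X\) and apply (i).
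\end{proof}

\subsection{Positivity in degree one}

A line bundle \(\cL\) on the special fiber of a model of \(W\) has a class \(\operatorname{sp}^*c_1(\cL)\in H^2(W,\Ql(1))\), where \(\operatorname{sp}\) is specialization. Let \(W\) be proper over a finite extension of \(K\). We call the positive rational multiples of this class \emph{K\"ahler} if \(\cL\) is ample, and \emph{nef} if \(\cL\) is nef. A K\"ahler class restricts to a K\"ahler class on every closed subspace. The class of a relatively ample bundle restricts to a K\"ahler class on the fibers over classical points. We write \(\int_W\) for the trace map on \(W_C\).

\begin{lemma}\label{lem:nef}
Nef classes are stable under sums and pullbacks. Let \(W\ne\varnothing\) be smooth and proper of pure dimension \(m\), and let \(\lambda\) be a K\"ahler class on \(W\).
\begin{enumerate}
\item If \(h\) is the pullback of the hyperplane class by a morphism \(W\to\mathbf P^N\), then \(h\) is nef, and \(\lambda-\varepsilon h\) is nef for some rational \(\varepsilon>0\).
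\item A product of \(m\) nef classes has nonnegative rational trace, and \(\int_W\lambda^m>0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Morphisms extend to models after admissible blow-up, and finitely many models are dominated by one. This gives the first assertion and shows that \(h\) is nef. By the remark before Lemma~\ref{lem:fujiki}, \(\lambda\) comes from an ample bundle on a model to which the map to \(\mathbf P^N\) extends. This proves (i).

For (ii), the reduced fiber theorem \cite{BLR} allows us to assume that the special fiber \(\mathfrak W_0\) is geometrically reduced, after a finite field extension and a finite change of model. These operations preserve nefness and ampleness. The top geometric cohomology of \(\mathfrak W_0\) is spanned by the classes of smooth closed points \(x\). Choose formal \'etale coordinates \(t_1,\ldots,t_m\) at \(x\), and let \(w\in W(C)\) be their common zero in the tube of \(x\). The classes of \(x\) and of \(w\) are both the product of the Kummer classes of the \(t_i\), taken with supports. Hence \(\operatorname{sp}^*[x]=[w]\), so \(\operatorname{sp}^*\) preserves traces. The numbers in (ii) are therefore intersection numbers of nef, respectively ample, \(\Q\)-line bundles on \(\mathfrak W_0\).
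\end{proof}

\begin{proposition}\label{prop:degreeone}
Let \(F\) be a smooth projective variety of pure dimension \(e\) over a finite extension of \(K\), with very ample class \(H\). Let \(\pi:F'\to F^{\an}\) be surjective, where \(F'\) is smooth and proper of pure dimension \(e+c\) and carries a K\"ahler class \(\lambda\).
\begin{enumerate}
\item For \(r\in\{0,1\}\) with \(r\le e\), the form \((x,y)\mapsto\int_{F'}\pi^*(xy)\lambda^{c+e-r}\) on \(H^r(F_C,\Ql)\) is nondegenerate.
\item If \(e\ge1\), there is \(\varepsilon'>0\) such that, for every ample divisor \(D\) on \(F_C\), the number \(\int_{F'}\pi^*D\cdot\lambda^{c+e-1}\) is rational and at least \(\varepsilon'D\cdot H^{e-1}\).
\end{enumerate}
\end{proposition}
\begin{proof}
We may extend the ground field and assume that \(F\) is geometrically connected and has a rational point. The case \(r=0\) is Lemma~\ref{lem:nef}(ii). Assume \(e\ge1\), and ignore Tate twists.

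\step{1}{Comparison with an algebraic class}
Let \(\delta>0\) be the trace of \(\lambda^c\) on a general fiber of \(\pi\). Since \(H^{2e}(F_C)\) is spanned by the class of a point,
\begin{equation}\label{eq:projection}
 \int_{F'}\pi^*x\cdot\lambda^c=\delta\int_Fx\qquad(x\in H^{2e}(F_C)).
\end{equation}
Put \(h=\pi^*H\), and choose a rational \(\varepsilon>0\) such that \(\lambda-\varepsilon h\) is nef. Set
\[
 \nu=\lambda^{c+e-1},\qquad \nu_0=\lambda^c(\varepsilon h)^{e-1}.
\]
Then \(\nu_0\) and \(\nu-\nu_0\) are sums of products of nef classes. As \(\pi^*D\) is nef, Lemma~\ref{lem:nef} and \eqref{eq:projection} give (ii) with \(\varepsilon'=\varepsilon^{e-1}\delta\).

\step{2}{The Pfaffian as a degree}
Let \(J\) be the Albanese variety of \(F\), of dimension \(g\). Choose a basis \(x_1,\ldots,x_{2g}\) of \(H^1(J_C)=H^1(F_C)\) whose product in \(H^{2g}(J_C)\) is the class of a point. For \(\mu\in\{\nu,\nu_0\}\), let \(b_\mu\) be the alternating matrix with entries \(\int_{F'}\pi^*(x_ix_j)\mu\). Let \(\sigma:(F')^g\to J^{\an}\) be the sum of the \(g\) Albanese maps, and let \(W\) be a general fiber of \(\sigma\). It is smooth, and its class is
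\[
 \sigma^*(x_1\cdots x_{2g})=\prod_{i=1}^{2g}\ \sum_{j=1}^g\operatorname{pr}_j^*\pi^*x_i.
\]
Multiply by \(\prod_j\operatorname{pr}_j^*\mu\) and integrate. The only terms that contribute are those placing exactly two of the \(x_i\) on each factor. Thus
\[
 g!\,\Pf(b_\mu)=\int_W\prod_{j=1}^g\operatorname{pr}_j^*\mu.
\]
By Lemma~\ref{lem:nef}, both Pfaffians are rational and \(\Pf(b_\nu)\ge\Pf(b_{\nu_0})\ge0\). By \eqref{eq:projection} and hard Lefschetz for \(H\), the matrix \(b_{\nu_0}\) is invertible. Hence \(\Pf(b_\nu)>0\).
\end{proof}

\subsection{Invariant polarizations}

Let \(g:Z\to S\) be locally projective. A \emph{chart} for \(g\) is a connected normal affinoid open \(\Spa A\subset S\) over which \(g\) is projective. We write \(Z_A\) for the corresponding \(A\)-scheme and \(F_A\) for its geometric generic fiber. For an inclusion of charts, the map \(A\to A'\) is regular and injective. Thus \(F_{A'}\) is obtained from \(F_A\) by an extension of algebraically closed fields, and the two have the same cohomology and the same ample classes. We may identify an algebraic closure of \(\operatorname{Frac}A\) with the field \(\mathbf C\) of complex numbers, which gives the cohomology of \(F_A\) a Hodge structure.

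\begin{proposition}\label{prop:polarization}
Let \(g:Z\to S\) be surjective, locally projective, and of Fujiki type, with \(Z\) smooth and connected and \(S\) reduced. There are a smooth dense Zariski open \(S^\circ\subset S\) over which \(g\) is smooth, and a section \(\eta\) of \(R^2g_*\Ql(1)\) on \(S^\circ\), whose value on \(F_A\) is the class of an ample line bundle for every chart in \(S^\circ\).
\end{proposition}
\begin{proof}
Let \(e\) be the relative dimension. If \(e=0\), take \(\eta=0\). Otherwise choose \(\pi:Z'\to Z\) as in Lemma~\ref{lem:fujiki}(iv), put \(c=\dim Z'-\dim Z\), and let \(\lambda\in H^2(Z',\Ql(1))\) be the class of a relatively ample bundle on the reduction. Choose \(S^\circ\) so that both \(g\) and \(g\pi\) are smooth over it. Integration along the fibers of \(g\pi\) defines a morphism of local systems
\[
 \deg_\lambda:R^2g_*\Ql(1)|_{S^\circ}\longrightarrow\Ql,\qquad
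 x\longmapsto\int\pi^*x\cdot\lambda^{c+e-1}.
\]

Fix a chart in \(S^\circ\) and a relatively very ample class \(H\) on \(Z_A\). Let \(\Sigma_A\subset H^2(F_A,\Ql(1))\) be the set of classes of ample line bundles. It is countable and stable under \(\pi_1(\Spec A)\). Each of its members specializes to an ample class over a dense open of \(\Spec A\). Baire's theorem, applied to the points of \(\Spa A\) over a finite extension of \(K\), gives a classical point in all these opens. Proposition~\ref{prop:degreeone}(ii) at this point shows that
\[
 \deg_\lambda D\in\Q,\qquad \deg_\lambda D\ge\varepsilon'D\cdot H^{e-1}\qquad(D\in\Sigma_A).
\]
By the Hodge index theorem, only finitely many ample classes have bounded \(H\)-degree. Hence \(\deg_\lambda\) attains its minimum on a finite nonempty subset of \(\Sigma_A\). The sum \(\eta_A\) of this subset is ample and \(\pi_1(\Spec A)\)-invariant. Its definition does not involve \(H\) and is unchanged on passing to a smaller chart. The sections \(\eta_A\) therefore glue.
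\end{proof}

Hard Lefschetz for \(\eta\) holds on \(F_A\), hence for the local systems on \(S^\circ\). The Lefschetz decomposition gives a \((-1)^r\)-symmetric pairing
\begin{equation}\label{eq:Q}
 Q_\eta:R^rg_*\Ql\otimes R^rg_*\Ql\longrightarrow\Ql(-r)
\end{equation}
on \(S^\circ\) whose value on \(H^r(F_A)\) is a polarization of the Hodge structure. In particular, \(Q_\eta\) is nondegenerate on \(V\otimes\Ql\) for every Hodge substructure \(V\subset H^r(F_A(\mathbf C),\Q)\).

\section{Decomposition and projective origin}\label{sec:decomposition}

The main case of Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:smooth}
Let \(f:X\to Y\) be locally projective and of Fujiki type, with \(X\) smooth. Then \(Rf_*\Ql\in\cP(Y)\).
\end{theorem}

The proof occupies Sections~\ref{sec:boundary}--\ref{sec:hilbert} and proceeds by induction on \(n=\dim X\). We may assume that \(X\) is connected. By Lemma~\ref{lem:fujiki}, we may replace \(Y\) by the normalization of \(f(X)\). Thus \(Y\) is normal and connected, of dimension \(d\), and \(f\) is surjective. Put \(e=n-d\) and \(\cK=Rf_*\Ql[n]\).

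By Theorem~\ref{thm:yang}, \(\cK\) is split locally on \(Y\), and each of its perverse cohomology sheaves is split globally. We write
\[
 \pH^j\cK=\bigoplus_SP^j_S
\]
for the decomposition by supports.

\subsection{Summands supported on the boundary}\label{sec:boundary}

\begin{lemma}\label{lem:hodge}
Let \(R\) be an excellent strictly henselian local ring with residue field \(\mathbf C\). Let \(W\) be a regular projective \(R\)-scheme whose reduced closed fiber is a strict normal crossings divisor \(F=\bigcup_\alpha F_\alpha\). The image of \(H^r_F(W,\Ql)\to H^r(F,\Ql)\) has the form \(V\otimes\Ql\), where \(V\subset H^r(F(\mathbf C),\Q)\) is a pure Hodge substructure of weight \(r\). Moreover, \(V\) injects into \(\bigoplus_\alpha H^r(F_\alpha(\mathbf C),\Q)\).
\end{lemma}
\begin{proof}
Let \(N\) be the total space of \(\bigoplus_\alpha\cO_W(F_\alpha)\), with its canonical section \(s\). Let \(D=\bigcup_\alpha D_\alpha\subset N\) be the union of the coordinate hyperplanes, so that \(s^{-1}D_\alpha=F_\alpha\). For a nonempty set \(I\) of indices, write \(D_I\) and \(F_I\) for the corresponding intersections. By Mayer--Vietoris, the local cohomology complex \(R\underline\Gamma_D\Ql\) is an iterated extension of the complexes
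\[
 R\underline\Gamma_{D_I}\Ql[|I|-1]\simeq(\Ql)_{D_I}(-|I|)[-|I|-1].
\]
Its formation commutes with base change on \(W\). Purity for regular excellent \(\Q\)-schemes \cite[Expos\'e XIX]{SGA4} shows that \(s^*R\underline\Gamma_D\Ql\to R\underline\Gamma_F\Ql\) is an isomorphism.

It follows that the morphism \((R\underline\Gamma_F\Ql)|_F\to(\Ql)_F\) can be computed from the restrictions of \(N\), \(D\), and \(s\) to \(F\). These are complex algebraic data, so the morphism is the \(\ell\)-adic realization of a morphism of complexes of mixed Hodge modules \cite{SaitoMHM}. The resulting mixed Hodge structure on \(H^r_F(W)\) is filtered by subquotients of the groups \(H^{r-|I|-1}(F_I)(-|I|)\). These have weight \(r+|I|-1\ge r\). Since \(H^r(F)\) has weights at most \(r\), the image is pure of weight \(r\). Finally, the kernel of \(H^r(F)\to\bigoplus_\alpha H^r(F_\alpha)\) is \(W_{r-1}\) \cite[Proposition 8.2.5]{HodgeIII}.
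\end{proof}

\begin{proposition}\label{prop:boundary}
Let \(S\ne Y\), write \(P^j_S=\IC_S(\cV)\), and put \(r=n+j-\dim S\).
\begin{enumerate}
\item The projection \(\pH^j\cK\to P^j_S\) is induced by a morphism \(\cK\to P^j_S[-j]\).
\item The complex \(P^j_S[-j-n]\) belongs to \(\cP(Y)\).
\item On a dense Zariski open of \(S\), there is a nondegenerate \((-1)^r\)-symmetric pairing \(\cV\otimes\cV\to\Ql(-r)\).
\end{enumerate}
\end{proposition}
\begin{proof}
\step{1}{Restriction to divisors over \(S\)}
Choose a projective modification \(b:\widetilde X\to X\) such that \(\widetilde X\) is smooth and the reduced inverse image of \(S\) is a strict normal crossings divisor. Let \(g:E\to S\) be the disjoint union of those of its components \(E_\alpha\) that dominate \(S\). The space \(E\) is smooth of dimension \(n-1\), and \(g\) is locally projective and of Fujiki type. By induction, \(Rg_*\Ql\in\cP(S)\).

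Choose a dense open \(S^\circ\) on which \(\cV\) is defined and Proposition~\ref{prop:polarization} holds for all \(E_\alpha\). Put \(\cW=R^rg_*\Ql|_{S^\circ}\). Since \(Rg_*\Ql\) is split, it has \(\IC_S(\cW)[-r-\dim S]\) as a summand. Restriction to \(E\), followed by projection, gives
\[
 \cK\longrightarrow Rg_*\Ql[n]\longrightarrow\IC_S(\cW)[-j].
\]
On \(\pH^j\), this morphism kills the summands with support different from \(S\). On \(P^j_S\) it is the intermediate extension of a morphism \(\rho:\cV\to\cW\). It suffices to show that \(\rho\) is injective and that the pairing \eqref{eq:Q} is nondegenerate on its image. Indeed, orthogonal projection then retracts \(\IC_S(\cW)\) onto \(P^j_S\), and all three assertions follow. As \(S^\circ\) is connected, it is enough to check this on one stalk.

\step{2}{The stalk at a generic point}
Choose an affinoid \(\Spa B\subset Y\) over which \(f\) is projective and whose intersection with \(S\) is a chart \(\Spa A\subset S^\circ\). We work on \(\Spec B\). Let \(i:\Spec A\to\Spec B\) be the inclusion, \(\xi\) a geometric generic point of \(\Spec A\), and \(X_\xi\) the fiber over it.

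Choose a splitting of \(\cK\) over \(B\). It embeds \(\cV_\xi\) in \(\cH^{r-n}(\cK)_\xi=H^r(X_\xi)\), and \(\rho_\xi\) is the restriction to \(\cV_\xi\) of \(H^r(X_\xi)\to H^r(E_\xi)\). We claim that
\begin{equation}\label{eq:image}
 \cV_\xi=\operatorname{im}\bigl(\cH^{r-n}(i^!\cK)_\xi\longrightarrow\cH^{r-n}(i^*\cK)_\xi\bigr).
\end{equation}
For a summand with support \(S\), the map from \(i^!\) to \(i^*\) is an isomorphism. For an intersection complex \(P\) with strictly larger support, \((i^!P)_\xi\) lies in degrees \(>-\dim S\) and \((i^*P)_\xi\) in degrees \(<-\dim S\). The map is therefore zero on cohomology. The other summands vanish near \(\xi\). This proves \eqref{eq:image}.

\step{3}{The stalk is a Hodge substructure}
Apply Lemma~\ref{lem:hodge} to \(\widetilde X\) over the strict henselization of \(B\) at \(\xi\). It shows that the analogue of the image \eqref{eq:image} for \(\widetilde\cK=R(fb)_*\Ql[n]\) comes from a pure Hodge substructure \(\widetilde V\subset H^r(\widetilde X_\xi)\) that injects into \(H^r(E_\xi)\).

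Pullback by \(b\) makes \(\cK\) a direct summand of \(\widetilde\cK\), a retraction being given by the dual map. Hence \(b^*\) identifies \(\cV_\xi\) with the intersection of \(\widetilde V\otimes\Ql\) and \(b^*H^r(X_\xi)\). Both subspaces come from mixed Hodge substructures. Thus \(\rho_\xi\) is injective, and its image comes from a Hodge substructure of \(H^r(E_\xi)\). The pairing \eqref{eq:Q} is nondegenerate on it.
\end{proof}

\subsection{Summands with full support}\label{sec:full}

Choose \(Y^\circ\) and \(\eta\) for \(f\) as in Proposition~\ref{prop:polarization}, together with \(\pi:X'\to X\), \(c\), and \(\lambda\) as in its proof. Put \(\cW^r=R^rf_*\Ql|_{Y^\circ}\), so that \(P^j_Y=\IC_Y(\cW^{e+j})\).

\begin{proposition}\label{prop:full}
The section \(\eta\) is the image of a class \(\widetilde\eta\in H^2(X,\Ql(1))\), and \(\cK\) is split.
\end{proposition}
\begin{proof}
\step{1}{Remove the boundary summands}
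Put \(B=\bigoplus_{S\ne Y,\,j}P^j_S[-j]\). Proposition~\ref{prop:boundary} gives a morphism \(u:\cK\to B\) inducing the projections on perverse cohomology. Since \(\mathbb D\cK\simeq\cK(n)\), its Verdier dual is a morphism \(u':(\mathbb DB)(-n)\to\cK\). Duality preserves supports, so \(u'\) identifies the perverse cohomology of its source with the sum of the \(P^j_S\) for \(S\ne Y\). Thus \(uu'\) is an isomorphism, and
\[
 \cK\simeq B\oplus M,\qquad \pH^jM=\IC_Y(\cW^{e+j}).
\]
If \(e=0\), we are done, with \(\widetilde\eta=0\). Assume \(e\ge1\).

\step{2}{Remove the two outer degrees on each side}
Let \(\pi_*\) be the dual of the pullback map \(\pi^*\) on direct images. For \(a\ge0\), the composite \(\pi_*\circ\lambda^{c+a}\circ\pi^*\) is a morphism \(\cK\to\cK(a)[2a]\). Let \(\varphi_a:M\to M(a)[2a]\) be its component on \(M\). On \(Y^\circ\), it induces a map \(\cW^{e-a}\to\cW^{e+a}(a)\). Under Poincar\'e duality and up to sign, this map is the fiberwise form
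\[
 (x,y)\longmapsto\int\pi^*(xy)\lambda^{c+a}.
\]
By Proposition~\ref{prop:degreeone}(i), it is invertible for \(a=e\) and \(a=e-1\). The same holds for its intermediate extension. Apply Lemma~\ref{lem:peel} with \(a=e\) and then, if \(e\ge2\), to the complementary summand with \(a=e-1\).

If \(e\le2\), this splits \(M\) completely. If \(e>2\), the lowest perverse cohomology sheaf of the remaining summand is \(\IC_Y(\cW^2)\). In either case we obtain a morphism \(\IC_Y(\cW^2)[e-2]\to\cK\) inducing the inclusion on perverse cohomology.

\step{3}{Lift the polarization}
The canonical map \(\Ql[d]\to\IC_Y\) and the intermediate extension of \(\eta\) now give
\[
 \Ql[d]\longrightarrow\IC_Y\longrightarrow\IC_Y(\cW^2)(1)
 \longrightarrow\cK(1)[2-e]=Rf_*\Ql(1)[d+2].
\]
This is a class \(\widetilde\eta\in H^2(X,\Ql(1))\) with image \(\eta\) on \(Y^\circ\). For every \(a\), the component of \(\widetilde\eta^{\,a}\) on \(M\) induces the intermediate extension of the isomorphism \(\eta^a:\cW^{e-a}\to\cW^{e+a}(a)\). Repeated use of Lemma~\ref{lem:peel} splits \(M\).
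\end{proof}

\subsection{Replacement by a projective family}\label{sec:hilbert}

The class \(\widetilde\eta\) need not come from a line bundle. We use it only to specify a bounded set of projective embeddings of the generic fibers.

\begin{proposition}\label{prop:hilbert}
For every \(r\), the complex \(\IC_Y(\cW^r)[-r-d]\) belongs to \(\cP(Y)\).
\end{proposition}
\begin{proof}
\step{1}{A construction on charts}
As \(Y\) is normal, the charts form a basis of its topology. Every chart contains a chart lying in \(Y^\circ\), so \(\widetilde\eta\) restricts to an ample class on every \(F_A\). Choose \(m\) and \(N\) such that \(m\widetilde\eta\) is the hyperplane class of a closed embedding \(F_A\hookrightarrow\mathbf P^N\). Since \(Y\) is connected, a choice for one chart works for all charts, and the Hilbert polynomial of the image does not depend on the chart or the embedding. Let \(\mathbb H\) be the corresponding Hilbert scheme of \(\mathbf P^N_K\).

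Fix a chart and put \(\kappa=\operatorname{Frac}A\). The closed embeddings \(X_\kappa\hookrightarrow\mathbf P^N\) with hyperplane class \(m\widetilde\eta\) form a nonempty open subscheme of the scheme of morphisms. It is of finite type over \(\kappa\), because the Hilbert polynomial of the graph is fixed. Let \(M_A\) be the normalization of its reduction. Taking images gives a morphism \(M_A\to\mathbb H_A\). Define \(P_A\) to be the normalization of \(\mathbb H_A\) in \(M_A\).

By excellence, \(P_A\) is finite over \(\mathbb H_A\). It is normal, and its components dominate \(\Spec A\). They correspond bijectively to the components of \(M_A\), and the function field of each is algebraically closed in that of the corresponding component of \(M_A\).

\step{2}{Gluing}
Let \(\Spa A'\subset\Spa A\) be a smaller chart, with fraction field \(\kappa'\). Since \(A\to A'\) is regular, \(P_A\otimes_AA'\) is normal, and its components dominate \(\Spec A'\). It is therefore the normalization of \(\mathbb H_{A'}\) in its own generic fiber. In characteristic zero, relative normalization commutes with field extension, and \(M_{A'}=M_A\otimes_\kappa\kappa'\). We obtain canonical isomorphisms \(P_A\otimes_AA'\simeq P_{A'}\), compatible with successive inclusions.

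The analytifications thus glue to a normal rigid space \(P\), finite over \(Y\times\mathbb H^{\an}\). The projection \(q:P\to Y\) is projective, and it is surjective on each component. Pulling back the universal subscheme gives a projective morphism \(t:U\to P\). Let \(P^\circ\subset q^{-1}Y^\circ\) be the Zariski open where \(P\) is smooth and over which \(t\) is smooth. It is dense.

\step{3}{Comparison of local systems}
The pullback of the universal subscheme to \(M_A\) is tautologically isomorphic to \(X_\kappa\times_\kappa M_A\). Hence \(q^*R^rf_*\Z_\ell\) and \(R^rt_*\Z_\ell\) have canonically isomorphic pullbacks to \(M_A\). By the last assertion of Step 1, the Galois groups at the generic points of \(M_A\) surject onto those at the generic points of \(P_A\). The isomorphism therefore descends uniquely to the generic points of \(P_A\). By normality, it extends uniquely over the open subscheme corresponding to \(P^\circ\). Uniqueness makes these isomorphisms compatible with inclusions of charts, so
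\begin{equation}\label{eq:comparison}
 q^*\cW^r\simeq R^rt_*\Ql\qquad\text{on }P^\circ.
\end{equation}

\step{4}{Return to \(Y\)}
Replace \(P\) by one of its components. Let \(T\to U\) be a projective resolution of the reduction of \(U\) that is an isomorphism over \(t^{-1}P^\circ\). The direct image of \((\Ql)_T\) on \(P\) is split. By \eqref{eq:comparison}, it has \(\IC_P(q^*\cW^r)[-r-\dim P]\) as a summand. Consequently,
\[
 G=Rq_*\IC_P(q^*\cW^r)[-r-\dim P]\in\cP(Y).
\]
Over \(Y^\circ\), the projection formula gives \(G\simeq\cW^r\otimes Rq_*\IC_P[-r-\dim P]\). As \(P\) is normal, we get \(\cH^rG\simeq\cW^r\otimes q_*\Ql\) there. On a dense open, \(q_*\Ql\) is the direct image of the constant sheaf under a finite \'etale cover, and so has \(\Ql\) as a summand. Thus \(\cW^r\) is generically a summand of \(\cH^rG\). Since \(G\) is split, \(\IC_Y(\cW^r)[-r-d]\) is a summand of \(G\).
\end{proof}

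\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Proposition~\ref{prop:full}, \(Rf_*\Ql\) is the sum of the complexes \(P^j_S[-j-n]\). They belong to \(\cP(Y)\) by Proposition~\ref{prop:boundary} if \(S\ne Y\), and by Proposition~\ref{prop:hilbert} if \(S=Y\). The induction hypothesis was used only in Proposition~\ref{prop:boundary}, which is vacuous for \(n=0\).
\end{proof}

\subsection{Towers and singular sources}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(u:Z\to Z_1\) be locally projective and of Fujiki type. If \(h:T\to Z\) is projective with \(T\) smooth, then \(uh\) is locally projective, and it is of Fujiki type by Lemma~\ref{lem:fujiki}. Theorem~\ref{thm:smooth} gives \(Ru_*Rh_*\Ql\in\cP(Z_1)\). Hence \(Ru_*\) sends \(\cP(Z)\) into \(\cP(Z_1)\).

Write \(f\) as a composite of locally projective morphisms \(X=X_0\to X_1\to\cdots\to X_m=Y\). Replace each intermediate space by the reduced image of \(X\) in it. The steps remain locally projective, and each is of Fujiki type by Lemma~\ref{lem:fujiki}(iii). Theorem~\ref{thm:yang}(iv) gives \(\IC_X[-n]\in\cP(X)\), so \(Rf_*\IC_X[-n]\in\cP(Y)\). In particular, this complex is split.
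\end{proof}

\section{Cohomology of proper spaces}\label{sec:galois}

\subsection{Galois representations and Betti numbers}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
Apply Theorem~\ref{thm:main} to each component of \(X\), with \(Y=\Spa K\). The space \(T\) is algebraic by GAGA. Monodromy purity of a given weight passes to direct summands. For smooth projective varieties it is known in degrees at most two: hard Lefschetz reduces the statement to curves and surfaces, where it follows from \cite{RZ,dJ}.
\end{proof}

\begin{corollary}\label{cor:parity}
Let \(Y\) be a projective variety, and let \(f:X\to Y\) be locally projective and of Fujiki type, with \(X\) smooth. Then \(\dim H^i(X_C,\Ql)\) is even for odd \(i\) and \(\ell\ne p\).
\end{corollary}
\begin{proof}
We may make the reductions of Section~\ref{sec:decomposition}. Then \(Rf_*\Ql\) is a sum of complexes \(G=\IC_S(\cV)[-r-\dim S]\), where \(\cV\) has a nondegenerate \((-1)^r\)-symmetric pairing by Proposition~\ref{prop:boundary}(iii) and \eqref{eq:Q}. Each \(G\) is a summand of the direct image of the constant sheaf on a smooth projective variety. Hence its cohomology satisfies hard Lefschetz for an ample class on \(Y\) \cite[Th\'eor\`eme 6.2.10]{BBD}. Together with Poincar\'e duality, this gives a nondegenerate form on \(H^i(Y_C,G)\) with symmetry \((-1)^r(-1)^{i-r}=(-1)^i\).
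\end{proof}

\subsection{Further questions}\label{sec:questions}

We expect the decomposition theorem for \(\ell\ne p\) to hold for every morphism of Fujiki type. The present argument does not reach fibers such as abeloid varieties or K3 surfaces of algebraic dimension zero. It uses algebraicity of the fibers of each step in Theorem~\ref{thm:yang}, Proposition~\ref{prop:polarization}, and Lemma~\ref{lem:hodge}. We also do not know whether Proposition~\ref{prop:degreeone}(i) holds for \(r\ge2\), even when \(F'=F\). This is closely related to Kato's log hard Lefschetz conjecture, discussed in \cite{Achinger}.

\section{Examples and a counterexample}\label{sec:examples}

\subsection{A criterion for local projectivity}

Corollary~\ref{cor:curves} follows from the next proposition. Its complex analogue is due to Nakayama; see the discussion in \cite{CH}.

\begin{proposition}\label{prop:local}
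A morphism \(f:X\to Y\) with projective reduction and \(R^2f_*\cO_X=0\) is locally projective. The vanishing holds if all fibers have dimension at most one.
\end{proposition}
\begin{proof}
We may assume that \(\fY\) is affine. Let \(\cL\) be ample on \(\fX_0\). The closed immersion \(\fX_0\subset\fX/p^2\) is a finite composite of square-zero thickenings whose ideals are killed by \(p\). Hence a \(p\)-power of \(\cL\) lifts to \(\fX/p^2\). The map \(x\mapsto\exp(p^2x)\) gives an exact sequence
\[
 0\longrightarrow\cO_\fX\longrightarrow\cO_\fX^\times\longrightarrow(\cO_\fX/p^2)^\times\longrightarrow0.
\]
The obstruction to lifting further lies in \(H^2(\fX,\cO_\fX)\), which is \(p\)-power torsion by hypothesis. So a higher \(p\)-power of \(\cL\) lifts to \(\fX\), and Grothendieck's algebraization theorem shows that \(\fX\) is projective over \(\fY\). The last assertion follows from the theorem on formal functions.
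\end{proof}

\subsection{Failure for \texorpdfstring{\(\ell=p\)}{l=p}}

Let \(q\) be the cube of a uniformizer of \(K\), and let \(E=\mathbf G_m/q^{\Z}\) be the Tate curve. On the disc \(D=\Spa K\langle v\rangle\), put \(u=1+pv\). Define
\[
 X=(\mathbf G_m^2\times D)/\langle(q,1),(u,q)\rangle,\qquad Y=E\times D,
\]
and let \(f:X\to Y\) be induced by the second coordinate. It is a torsor under \(E\).

\begin{theorem}\label{thm:p}
The morphism \(f\) is smooth and locally projective, and has projective reduction. The complex \(Rf_*\Q_p\) is not the sum of its shifted cohomology sheaves, even after base change to \(C\).
\end{theorem}
\begin{proof}
\step{1}{The formal model}
The torsor is trivial over \(V\times D\) for each annulus \(V\subset E\) that lifts to \(\mathbf G_m\). Hence \(f\) is smooth and locally projective. Let \(\mathfrak E\) be the regular model of \(E\) whose special fiber is a triangle of projective lines, and let \(\widetilde{\mathfrak E}\) be its infinite cyclic cover. Multiplication by the unit \(u\) extends to \(\mathfrak E\) over \(\cO_K\langle v\rangle\), and it is the identity on the special fiber. The quotient of \(\mathfrak E\times\widetilde{\mathfrak E}\times\operatorname{Spf}\cO_K\langle v\rangle\) by \((u,q)\) is a model of \(X\). On special fibers, \(f\) becomes the projection
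\(\mathfrak E_0\times\mathfrak E_0\times\mathbf A^1\to\mathfrak E_0\times\mathbf A^1\), which is projective.

\step{2}{Monodromy on the disc}
Translations act trivially on \(H^1(E_C,\Q_p)\), so \(R^1f_*\Q_p\) is constant on \(Y_C\). Suppose that \(Rf_*\Q_p\) splits over \(C\). Pushing forward to \(D_C\), we find that the first cohomology of the abeloid family \(X_C\to D_C\) is a constant local system. Its \(p\)-adic Tate module, and hence its \(p\)-torsion, is then constant.

The \(p\)-torsion contains the cover of \(D_C\) given by \(z_1^p=u\) and \(z_2^p=q\). Thus \(u\) has a \(p\)-th root in \(C\langle v\rangle\). But the coefficient of \(v^j\) in \((1+pv)^{1/p}\) has absolute value \(|j!|^{-1}\), which does not tend to zero. This is a contradiction.
\end{proof}

By Theorem~\ref{thm:main}, the complex \(Rf_*\Ql\) does split for every \(\ell\ne p\). The composite \(X\to D\) is a tower with projective reduction, and its fiber at a classical point is nonalgebraic unless \(u\) is a root of unity there. Indeed, for an algebraic fiber, Poincar\'e reducibility gives a cocharacter \(z\mapsto(z^a,z^m)\), with \(m\ne0\), that sends \(q\) into the period lattice. This forces \(u^m\in q^{\Z}\), and hence \(u^m=1\). Theorem~\ref{thm:main} applies to every reduced equidimensional space that is projective over a fiber power of \(X\to D\), with no restriction on its singularities or its degenerate fibers.

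\end{document}
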